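\documentclass[11pt,a4paper]{amsart}

\usepackage{amsmath,amsthm,amssymb}
\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{conjecture}[theorem]{Conjecture}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\DeclareMathOperator{\conv}{conv}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\iq}{idq}
\DeclareMathOperator{\tr}{tr}
\def\K{\mathcal{K}}
\def\D{\mathrm{D}}
\def\R{\mathbb{R}}
\def\I{\mathrm{I}}

\begin{document}

\title[The reverse isodiametric inequality via projections]{On the reverse isodiametric inequality and the diameters of projections}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Gonz\'alez Merino and Schymura proved that every convex body in $\R^n$ has a linear image of diameter one and volume at least $1/\sqrt{n!\,n^n}$.
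We give a short proof by induction over orthogonal projections, using only the theorems of Pythagoras and Fubini and the derivative of $(1+t)^{k/n}$ at zero.

In a separate section, we add separation and Carath\'eodory's theorem to the method and improve the bound by a factor of order~$n$.
\end{abstract}

\maketitle

\section{Introduction}

A \emph{convex body} is a compact convex set with interior points, and $\K^n$ stands for the class of these sets in $\R^n$.
We write $\D(\cdot)$ for the Euclidean diameter and $\vol_k(\cdot)$ for the $k$-dimensional volume, with $\vol_0(\{0\})=1$.
The orthogonal projections of a point $x$ and a set $K$ onto a linear subspace $L$ are $x|L$ and $K|L$.

By a theorem of Bieberbach~\cite{bieberbach}, the \emph{isodiametric quotient}
\[
\iq(K):=\frac{\vol_n(K)}{\D(K)^n},\qquad K\in\K^n,
\]
is largest for balls.
Thin bodies make it as small as we like, so a reverse inequality has to allow a linear change of coordinates.
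The sharp form of such an inequality was proposed in 1978.

\begin{conjecture}[Makai Jr.~\cite{makai}]\label{conj_makai}
Each $K\in\K^n$ has a linear image with isodiametric quotient at least $\sqrt{n+1}/(n!\,2^{n/2})$, the value for a regular simplex.
\end{conjecture}

The cases $n=2$ and $n=3$ are theorems of Behrend~\cite{behrend} and Aliev~\cite{aliev}.
For arbitrary $n$, Gonz\'alez Merino \& Schymura~\cite{gms} studied the problem through the optimal linear image.

\begin{definition}[\cite{gms}]
We say that $K\in\K^n$ is in \emph{Behrend position} if $\iq(AK)\leq\iq(K)$ for all $A\in\GL_n(\R)$.
Equivalently,
\begin{equation}\label{eqn_behrend}
\D(AK)\geq|\det A|^{1/n}\,\D(K)\qquad\text{for all }A\in\GL_n(\R).
\end{equation}
\end{definition}

Every $K\in\K^n$ has a linear image in this position: $A\mapsto\D(AK)$ is a norm on the $n\times n$ matrices, and we may maximize $|\det A|$ on its unit ball.
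The main theorem of~\cite{gms} is the following estimate, and our purpose is to simplify its proof.

\begin{theorem}[{\cite[Thm.~1.4]{gms}}]\label{thm_main}
Every $K\in\K^n$ in Behrend position satisfies
\[
\iq(K)\geq\frac{1}{\sqrt{n!}\,n^{n/2}}\sim\left(\frac{2\pi}{n}\right)^{1/4}\frac{\sqrt{n+1}}{n!\,e^{n/2}}.
\]
\end{theorem}

Two proofs are given in~\cite{gms}.
Both select $n$ diameters of $K$ with a large determinant, and then apply Groemer's theorem~\cite{groemer} on the volume of the convex hull of $n$ segments.
In the first, the selection rests on an analysis of how the diametrical directions behave when $K$ is deformed.
In the second, it rests on the L\"owner position of $K-K$, John's decomposition of the identity~\cite{john}, the Cauchy-Binet formula and Maclaurin's inequality, in the manner of Pe\l czy\'nski \& Szarek~\cite{ps}.
Given John's decomposition, one may also select greedily, as in the Dvoretzky-Rogers lemma~\cite{dr}, or at random~\cite{fnz}.
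Recently, Zhang~\cite[App.~A]{zhang} deduced Conjecture~\ref{conj_makai} itself from the sharp bound on the isotropic constant in the preprint~\cite{openai}.
This implies Theorem~\ref{thm_main} too, by way of a far deeper result.

In Section~\ref{sect_projections}, we work with the diameters of the projections of $K$ instead of the diametrical directions of $K$.
These numbers can be bounded directly from~\eqref{eqn_behrend}, and they are all that an induction on the dimension needs.
The proof quotes none of the results above, and it bounds the volume of every projection of~$K$.

The second proof in~\cite{gms} gains a factor that tends to $\sqrt e$ (see~\cite[Cor.~4.7]{gms}).
To cover this refinement as well, we show in Section~\ref{sect_refinement} that a careful choice of the projection gains a factor of order $n$.

\begin{theorem}\label{thm_refined}
Every $K\in\K^n$ in Behrend position satisfies
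\[
\iq(K)\geq\left(\frac{n+1}{2\,n!\,(n+2)^{n-1}}\right)^{1/2}\sim\frac{n}{\sqrt2\,e}\cdot\frac{1}{\sqrt{n!}\,n^{n/2}}.
\]
\end{theorem}

We are not aware of an earlier occurrence of this bound.
It is sharp for $n\leq2$, and weaker than Conjecture~\ref{conj_makai} for $n\geq3$.

\section{The projections of a body in Behrend position are large}\label{sect_projections}

This section contains the entire proof of Theorem~\ref{thm_main}.
We begin by testing~\eqref{eqn_behrend} on the maps that stretch a single subspace.

\begin{lemma}\label{lem_diameter}
If $K\in\K^n$ is in Behrend position and $\D(K)=1$, then
\[
\D(K|L)\geq\sqrt{k/n}
\]
for every $k$-dimensional linear subspace $L$.
\end{lemma}

\begin{proof}
For $t>0$, let $A$ be the linear map that multiplies the vectors of $L$ by $\sqrt{1+t}$ and fixes those of $L^\perp$.
Then $\det A=(1+t)^{k/2}$, and $\|Az\|^2=\|z\|^2+t\,\|z|L\|^2$ for all $z$.
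Using~\eqref{eqn_behrend}, and then bounding the two summands separately for $z\in K-K$, we get
\[
(1+t)^{k/n}\leq\D(AK)^2\leq1+t\,\D(K|L)^2.
\]
Subtract $1$, divide by $t$, and let $t\to0$.
\end{proof}

The passage from lengths to volumes is a classical comparison with a pyramid.

\begin{lemma}\label{lem_pyramid}
Let $x,y$ be distinct points of $C\in\K^k$, and let $H=(x-y)^\perp$.
Then
\[
\vol_k(C)\geq\frac{\|x-y\|}{k}\,\vol_{k-1}(C|H).
\]
\end{lemma}

\begin{proof}
For $p\in C|H$, let $f(p)$ be the length of the chord of $C$ that projects to $p$.
Since $C$ is convex, $f$ is concave, and $f(x|H)\geq\|x-y\|$.
Hence the region between $C|H$ and the graph of $f$ contains a pyramid with base $C|H$ and height $\|x-y\|$.
By Fubini's theorem, this region has volume $\vol_k(C)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm_main}]
Scale $K$ so that $\D(K)=1$.
We show by induction on $k$ that every $k$-dimensional linear subspace $L$ satisfies
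\begin{equation}\label{eqn_projections}
\vol_k(K|L)\geq\frac{1}{\sqrt{k!\,n^k}}.
\end{equation}
For $k=0$, both sides equal $1$.
For $k\geq1$, take $x,y\in K|L$ at distance $\D(K|L)$, and let $H=L\cap(x-y)^\perp$.
Since $(K|L)|H=K|H$, the two lemmas and the induction hypothesis give
\[
\vol_k(K|L)\geq\frac{\D(K|L)}{k}\,\vol_{k-1}(K|H)\geq\frac{1}{\sqrt{kn}}\cdot\frac{1}{\sqrt{(k-1)!\,n^{k-1}}},
\]
which is~\eqref{eqn_projections}.
The case $k=n$ is the claimed inequality, and its asymptotic form comes from $n!/n^n\sim\sqrt{2\pi n}\,e^{-n}$.
\end{proof}

\begin{remark}
Both lemmas have predecessors.
What we contribute is their direct combination.
\begin{enumerate}
\item[(i)] Lemma~\ref{lem_diameter} is a weak form of~\cite[Lem.~3.2]{gms}, whose proof uses the same maps up to scaling and follows Behrend~\cite{behrend}; compare also~\cite{dr}.
There, the chord with a long projection is required to be a diameter of $K$, which makes it necessary to track the diameters of the deformed body.
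Once this requirement is dropped, it suffices that the maximum of a sum is at most the sum of the maxima.
Comparing such an estimate with a determinant is a device familiar from the proof of Lewis' lemma~\cite{lewis}.

\item[(ii)] Lemma~\ref{lem_pyramid} is the simplest case of an inequality of Rogers \& Shephard~\cite{rs}.
For volume bounds by successive diameters, see Macbeath~\cite{macbeath} and Betke \& Henk~\cite{bh}.
Aliev~\cite[Sect.~2]{aliev} iterates the same lemma to prove the volume bound for $n$ segments.
\end{enumerate}
\end{remark}

\section{Projecting along a well-chosen diameter}\label{sect_refinement}

So far, we have projected along an arbitrary diameter.
For Theorem~\ref{thm_refined}, we take one of largest weight in John's decomposition, a vector that is also singled out by Aliev~\cite{aliev} for $n=3$.
The decomposition itself is known (cf.~\cite{john} and~\cite[Thm.~2.3]{gms}).
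We obtain it from the argument of Lemma~\ref{lem_diameter} and the usual separation step.

\begin{lemma}\label{lem_heavy}
If $K\in\K^n$ is in Behrend position and $\D(K)=1$, then there is a unit vector $u\in K-K$ such that every $n\times n$ matrix $T$ with $Tu=0$ satisfies
\[
\tr(T^\intercal T)\leq\frac{(n-1)(n+2)}{n+1}\,\D(TK)^2.
\]
\end{lemma}

\begin{proof}
For a symmetric matrix $S$, let $h(S)=\max\{z^\intercal Sz:z\in K-K\}$.
If $t>0$ is small, then $\I_n+tS$ is positive definite, and~\eqref{eqn_behrend} applied to its square root gives
\[
\det(\I_n+tS)^{1/n}\leq1+t\,h(S).
\]
Comparing derivatives at $t=0$, we find $\frac1n\tr S\leq h(S)$.
Thus no linear functional $X\mapsto\tr(SX)$ on the symmetric matrices strictly separates $\frac1n\I_n$ from the compact convex set $\conv\{zz^\intercal:z\in K-K\}$.
Consequently,
\[
\frac1n\,\I_n=\sum_{i=1}^m p_i\,u_iu_i^\intercal,\qquad\text{where }u_i\in K-K,\quad p_i>0,\quad\sum_{i=1}^m p_i=1.
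\]
As $\|u_i\|\leq1$, taking traces shows that all $u_i$ are unit vectors.
The symmetric matrices of trace one form an affine space of dimension $\binom{n+1}{2}-1$.
By Carath\'eodory's theorem, we may therefore assume that $m\leq\binom{n+1}{2}$ and, after relabeling, that $p_1\geq\frac{2}{n(n+1)}$.
Put $u=u_1$.
If $Tu=0$, then
\[
\tr(T^\intercal T)=n\sum_{i=2}^m p_i\|Tu_i\|^2\leq n(1-p_1)\,\D(TK)^2,
\]
and $n(1-p_1)\leq n-\frac{2}{n+1}=\frac{(n-1)(n+2)}{n+1}$.
\end{proof}

We now return to Behrend position after each projection, so that the lemma can be used again in the lower dimension.

\begin{proof}[Proof of Theorem~\ref{thm_refined}]
Denote the claimed lower bound by $b_n$.
Then
\[
b_1=1\qquad\text{and}\qquad b_n=\frac1n\left(\frac{n+1}{n+2}\right)^{(n-1)/2}b_{n-1}\quad\text{for }n\geq2.
\]
We use induction on $n$, the case $n=1$ being trivial.
Let $n\geq2$ and $\D(K)=1$, take $u$ from Lemma~\ref{lem_heavy}, and put $H=u^\perp$.
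Choose an invertible linear map $B\colon H\to H$ such that $B(K|H)$ has diameter one and is in Behrend position in $H$.
The arithmetic-geometric mean inequality and Lemma~\ref{lem_heavy}, applied to $Tx=B(x|H)$, yield
\[
|\det B|^{2/(n-1)}\leq\frac{\tr(B^\intercal B)}{n-1}=\frac{\tr(T^\intercal T)}{n-1}\leq\frac{n+2}{n+1}.
\]
By Lemma~\ref{lem_pyramid} and the induction hypothesis,
\[
\vol_n(K)\geq\frac{\vol_{n-1}(K|H)}{n}=\frac{\vol_{n-1}(B(K|H))}{n\,|\det B|}\geq\frac{b_{n-1}}{n\,|\det B|}\geq b_n.
\]
Finally, the square of the factor gained over Theorem~\ref{thm_main} is
\[
q_n:=n!\,n^n\,b_n^2=\frac{(n+1)(n+2)}{2}\left(\frac{n}{n+2}\right)^{n}\sim\frac{n^2}{2e^2}.\qedhere
\]
\end{proof}

\begin{remark}
With $m=\binom{n+1}{2}$, the square of the factor gained in~\cite[Cor.~4.7]{gms} is
\[
r_n=\prod_{j=1}^{n-1}\left(1+\frac{j}{m-j}\right)\leq\exp\left(\frac{\binom n2}{\binom n2+1}\right)<e.
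\]
We have $q_1=r_1=1$, $q_2=r_2=\frac32$, $q_3=\frac{54}{25}>\frac95=r_3$ and $q_4=\frac{80}{27}>e$.
Moreover,
\[
\frac{q_n}{q_{n-1}}=\left(\frac{n(n+1)}{(n-1)(n+2)}\right)^{n-1}>1.
\]
Hence Theorem~\ref{thm_refined} implies the numerical bound on $\iq(K)$ in that corollary for all $n$, and improves it for $n\geq3$.
For $n=3$, it raises $0.1054\ldots$ to $0.1154\ldots$, while Aliev's sharp constant is $0.1178\ldots$.
\end{remark}

\end{document}
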